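# The Best Constants in the Separable Extension Theorems for $c_0$-Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenthal proved that the $c_0$-sum of a $C$-uniformly exact sequence of operator spaces with the $\lambda$-Complete Separable Extension Property ($\lambda$-CSEP) has the $(C\lambda^2+\lambda+\varepsilon)$-CSEP. We show that the $c_0$-sum of an arbitrary sequence of spaces with the $\lambda$-CSEP either fails the CSEP or has the $(\lambda^2+\lambda)$-CSEP, and we characterize the second alternative. The constant $\lambda^2+\lambda$ is attained for every $\lambda\ge1$, with finite-dimensional $\lambda$-injective summands. For Banach spaces the best constant is $2\lambda$, again for every $\lambda\ge1$.

**Keywords:** Sobczyk's theorem, separably injective space, operator space, finite matrix type, projection constant.

Introduction
§1. The Separable Extension Property for $c_0$-sums
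§2. The Complete Separable Extension Property for $c_0$-sums
§3. Examples attaining the constant $\lambda^2+\lambda$
§4. Remaining problems
References

## Introduction

This paper determines how much the following extension constants can grow when a $c_0$-sum is formed.

**Definition.** *A Banach space $Z$ has the $\lambda$-Separable Extension Property ($\lambda$-SEP) if, whenever $X$ is a subspace of a separable space $Y$, each operator $T:X\to Z$ extends to an operator $\tilde T:Y\to Z$ with $\|\tilde T\|\le\lambda\|T\|$. It is $\lambda$-injective if this holds without separability. The same conditions for operator spaces and completely bounded norms define the $\lambda$-CSEP and $\lambda$-injective operator spaces. The CSEP asks only that a completely bounded extension exist.*

Sobczyk [S] found that $2$ is the best SEP constant of $c_0$. Rosenthal [Ro], using a modification of his argument due to Oikhberg, proved that a $c_0$-sum of Banach spaces with the $\lambda$-SEP has the $(\lambda^2+\lambda+\varepsilon)$-SEP. He also recorded Oikhberg's observation that $\varepsilon$ can be removed. Other proofs give $2\lambda^2$ (Johnson and Oikhberg [JO]), $3\lambda^2+\varepsilon$ (Cabello Sánchez [C]) and $6\lambda+\varepsilon$ (Castillo and Moreno [CM]); see the comparison in [ACCGM, §3]. In Section 1 we prove:

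**A.** *A $c_0$-sum of Banach spaces with the $\lambda$-SEP has the $2\lambda$-SEP. This is best possible for every $\lambda\ge1$.*

For operator spaces some restriction is needed, since Kirchberg's work [K] shows that the $c_0$-sum of the matrix algebras $M_n$ fails the CSEP. Two restrictions were introduced in [Ro].

- A family is *$C$-uniformly exact* if every $k$-dimensional subspace of one of its members is $C$-completely isomorphic to a subspace of $M_n$, with $n$ depending only on $k$.
- A family is *$C$-finite*, or of *finite matrix type*, if for each finite-dimensional operator space $F$ there is an $n$ such that $\|u\|_{cb}\le C\|u\|_n$ for all maps $u$ from $F$ into a member of the family.

The first condition implies the second. The main CSEP theorem of [Ro] (Theorem 2.2, with Corollary 2.5 and Proposition 2.15) states that, under either condition, a $c_0$-sum of spaces with the $\lambda$-CSEP has the $(C\lambda^2+\lambda+\varepsilon)$-CSEP. Oikhberg and Rosenthal [OR, §4] proved a qualitative converse. Arias and Rosenthal [AR] obtained the constant $2$ for the particular spaces $c_0(M_{n,\infty}\oplus M_{\infty,n})$.

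Our main results, proved in Sections 2 and 3, remove $C$ and $\varepsilon$ from the general estimate and show that the resulting bound is sharp.

**B.** *If a $c_0$-sum of operator spaces with the $\lambda$-CSEP has the CSEP at all, then it has the $(\lambda^2+\lambda)$-CSEP. In particular this holds for uniformly exact families and for families of finite matrix type, whatever their constants.*

**C.** *For every $\lambda\ge1$ there is a uniformly exact sequence of finite-dimensional $\lambda$-injective operator spaces whose $c_0$-sum has best CSEP constant exactly $\lambda^2+\lambda$.*

Thus, in contrast to A, no bound linear in $\lambda$ holds for operator spaces.

The proof of B follows Rosenthal's scheme of correcting an arbitrary extension on larger and larger finite-dimensional quotients. The new step is Lemma 2.3, where a $C^*$-algebra argument eliminates the constant $C$. The examples in C come from two unipotent actions of a finite field on periodic sequences. They obstruct even bounded projections, and in that respect the closest earlier work is that of Zhao, Dong and Tao [ZDT]; see the end of Section 3.

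We write $(Z_j)_{c_0}$ and $(Z_j)_{\ell^\infty}$ for the $c_0$- and $\ell^\infty$-sums. Finite direct sums carry the maximum norm. We put $\|u\|_n=\|I_{M_n}\otimes u\|$, and denote $n$-dimensional row space by $\mathbf R_n$. The following standard facts may be found in [Pi].

- The spaces $\mathcal L(H,K)$ of operators between Hilbert spaces, and their $\ell^\infty$-sums, are $1$-injective operator spaces.
- If $\dim F<\infty$, then $CB(F,A)=F^*\otimes_{\min}A$ isometrically and $F^{**}=F$.
- A map on $Y$ that vanishes on $X$ has the same norms $\|\cdot\|_n$ as the induced map on $Y/X$.
- A map into a space with the MIN structure satisfies $\|u\|_{cb}=\|u\|$.

## §1. The Separable Extension Property for $c_0$-sums

**Theorem 1.1.** *If the Banach spaces $Z_1,Z_2,\dots$ have the $\lambda$-SEP, then $(Z_j)_{c_0}$ has the $2\lambda$-SEP.*

We first show that the constant cannot be lowered.

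**Corollary 1.2.** *Let $E\neq\{0\}$ be a finite-dimensional Banach space with projection constant $\lambda$. Then $c_0(E)$ has the $\mu$-SEP if and only if $\mu\ge2\lambda$. Every $\lambda\ge1$ occurs.*

*Proof.* The space $E$ is $\lambda$-injective, so Theorem 1.1 gives one implication.

Conversely, suppose that $c_0(E)$ has the $\mu$-SEP, and let $W\supset E$ be finite-dimensional. Choose a projection $P$ of norm at most $\mu$ from the space of convergent $W$-valued sequences onto $c_0(E)$. For $w\in W$, let $\bar w$ be the constant sequence, and let $w^{(j)}$ have $w$ in place $j$ and zero elsewhere. Then $Q_jw=(Pw^{(j)})_j$ defines a projection of $W$ onto $E$. Since $\|2w^{(j)}-\bar w\|=\|w\|$,
$$2\|Q_j\|\le\mu+\sup_{\|w\|\le1}\|(P\bar w)_j\|.$$
The supremum tends to zero because $\dim W<\infty$. So the relative projection constant of $E$ in $W$ is at most $\mu/2$. Taking the supremum over $W$ gives $\lambda\le\mu/2$.

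Finally, the projection constant is continuous on the connected set of norms on an $n$-dimensional space. It equals $1$ for $\ell^\infty_n$, and its value for $\ell^2_n$ tends to infinity with $n$. Hence it takes every value $\lambda\ge1$. ∎

We now fix notation for both this section and the next. Let $F$ be finite-dimensional and let $u_j:F\to A_j$ be a bounded sequence of linear maps. Using finite nets in the unit ball of $M_n(F)$, we have
$$\limsup_j\|u_j\|_n=\sup_{a\in M_n(F),\ \|a\|<1}\ \limsup_j\|(I_{M_n}\otimes u_j)a\|.\tag{1.1}$$
For Banach spaces we use only $n=1$.

Given $X\subset Y$ with $Y/X$ separable, let $\pi:Y\to Y/X$ be the quotient map. Choose finite-dimensional subspaces $G_1\subset G_2\subset\cdots$ of $Y/X$ with dense union, and a linear map $s:\bigcup_kG_k\to Y$ with $\pi s=I$. The map $s$ need not be bounded. The spaces $Y_k=\pi^{-1}(G_k)$ have dense union in $Y$, and $I-s\pi$ is a bounded projection of each $Y_k$ onto $X$.

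The next lemma is a reformulation of [Ro, Lemmas 1.6 and 2.12].

**Lemma 1.3.** *Let $V_j:Y\to A_j$ be contractions with $\|V_jx\|\to0$ for all $x\in X$. Then $\limsup_j\|V_js|_{G_k}\|\le1$ for every $k$. If the $V_j$ are complete contractions between operator spaces, then $\limsup_j\|V_js|_{G_k}\|_n\le1$ for all $k$ and $n$.*

*Proof.* Let $g\in M_n(G_k)$ have norm less than one, and lift it to $y\in M_n(Y)$ of norm less than one. Applying maps entrywise, we have $sg-y\in M_n(X)$. Therefore
$$\limsup_j\|V_jsg\|=\limsup_j\|V_jy\|\le1.$$
Now use (1.1). ∎

*Proof of Theorem 1.1.* Let $X\subset Y$ be separable and let $T=(T_j):X\to(Z_j)_{c_0}$ have norm one. Embed $Z_j$ isometrically in some $\ell^\infty(\Gamma_j)$, and extend $T_j$ to a contraction $V_j:Y\to\ell^\infty(\Gamma_j)$. On $Y_k$,
$$T_j(I-s\pi)=V_j-V_js\pi.$$
The left side takes values in $Z_j$. By Lemma 1.3, the upper limit as $j\to\infty$ of its norm on $Y_k$ is at most $2$. A diagonal choice gives $k(j)\to\infty$ and $0\le\delta_j\to0$ such that
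$$\|T_j(I-s\pi)|_{Y_{k(j)}}\|\le2+\delta_j.$$

Extend this map to $U_j:Y\to Z_j$ with $\|U_j\|\le\lambda(2+\delta_j)$. Also extend $T_j$ to $T_j':Y\to Z_j$ with $\|T_j'\|\le\lambda$. Then
$$\tilde T_j=\frac{U_j+\delta_jT_j'}{1+\delta_j}$$
extends $T_j$ and has norm at most $2\lambda$.

If $y\in Y_k$, then $U_jy=T_j(y-s\pi y)$ for large $j$, and so $\tilde T_jy\to0$. By density and uniform boundedness this holds for every $y\in Y$. Thus $(\tilde T_j)$ is the required extension. ∎

## §2. The Complete Separable Extension Property for $c_0$-sums

Let $F$ be a finite-dimensional operator space. For a bounded sequence of maps $u_j:F\to A_j$, put
$$|(u_j)|=\sup_n\ \limsup_j\|u_j\|_n.$$
By (1.1), this is the completely bounded norm of the induced map
$$F\longrightarrow(A_j)_{\ell^\infty}/(A_j)_{c_0}.$$

**Definition.** A sequence $(Z_j)$ of operator spaces is *asymptotically $C$-finite* if
$$\limsup_j\|u_j\|_{cb}\le C\,|(u_j)|$$
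for every finite-dimensional $F$ and every bounded sequence $u_j:F\to Z_j$.

Every $C$-finite sequence, and hence every $C$-uniformly exact sequence, has this property.

**Theorem 2.1.** *Let $Z_1,Z_2,\dots$ be operator spaces with the $\lambda$-CSEP, and let $Z=(Z_j)_{c_0}$. The following are equivalent.*

(a) *$Z$ has the CSEP.*

(b) *$(Z_j)$ is asymptotically $C$-finite for some $C<\infty$.*

(c) *$(Z_j)$ is asymptotically $\lambda$-finite.*

(d) *$Z$ has the $(\lambda^2+\lambda)$-CSEP.*

*If these conditions hold and the $Z_j$ are $\lambda$-injective, then extensions with the bound in (d) exist for all pairs $X\subset Y$ with $Y/X$ separable.*

In the setting of [Ro, Theorem 2.2] this gives the following.

**Corollary 2.2.** *Let $(Z_j)$ be a sequence of $\lambda$-injective operator spaces which is uniformly exact, or merely of finite matrix type. If $Y/X$ is separable, every completely bounded $T:X\to(Z_j)_{c_0}$ has an extension $\tilde T$ to $Y$ with*
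$$\|\tilde T\|_{cb}\le(\lambda^2+\lambda)\|T\|_{cb}.$$

The theorem rests on the next lemma, whose conclusion does not involve $C$.

**Lemma 2.3.** *Let $(Z_j)$ be asymptotically $C$-finite for some $C<\infty$. Let $A_j$ be $C^*$-algebras, and let $Q_j:A_j\to Z_j$ satisfy $\|Q_j\|_{cb}\le\lambda$. Then, for every finite-dimensional $F$ and every bounded sequence $u_j:F\to A_j$,*
$$\limsup_j\|Q_ju_j\|_{cb}\le\lambda\,|(u_j)|.$$

*Proof.* Choose a $C^*$-algebra $B$ containing $F^*$ completely isometrically. Form the $C^*$-algebras
$$\mathcal A=\frac{(A_j)_{\ell^\infty}}{(A_j)_{c_0}},\qquad
\mathcal C=\frac{(B\otimes_{\min}A_j)_{\ell^\infty}}{(B\otimes_{\min}A_j)_{c_0}}.$$
The maps $I_B\otimes Q_j$ induce an operator
$$\Theta:\mathcal C\longrightarrow\frac{(B\otimes_{\min}Z_j)_{\ell^\infty}}{(B\otimes_{\min}Z_j)_{c_0}},\qquad\|\Theta\|\le\lambda.$$
On the algebraic tensor product $B\odot\mathcal A$, define a $*$-homomorphism $\rho$ into $\mathcal C$ by
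$$\rho\big(b\otimes[(a_j)]\big)=[(b\otimes a_j)].$$

Let $t=\sum_{i=1}^mb_i\otimes[(a_{ij})_j]\in B\odot\mathcal A$, and let $E$ be the span of the $b_i$. Regard $t_j=\sum_ib_i\otimes a_{ij}$ as a map $E^*\to A_j$. Then $t$ is the induced map $E^*\to\mathcal A$, so
$$\|t\|_{\min}=|(t_j)|,\qquad
\|\rho t\|=\limsup_j\|t_j\|_{cb},\qquad
\|\Theta\rho t\|=\limsup_j\|Q_jt_j\|_{cb}.\tag{2.1}$$
Together with the hypothesis on $(Z_j)$, this gives
$$\|t\|_{\min}\le\|\rho t\|,\qquad
\|\Theta\rho t\|\le C\,|(Q_jt_j)|\le C\lambda\|t\|_{\min}.\tag{2.2}$$

Let $\mathcal D$ be the closure of the range of $\rho$, a $C^*$-subalgebra of $\mathcal C$. By the first inequality in (2.2), the map $\rho t\mapsto t$ extends to a $*$-homomorphism
$$\kappa:\mathcal D\to B\otimes_{\min}\mathcal A.$$
By the second, $\|\Theta d\|\le C\lambda\|\kappa d\|$ for all $d\in\mathcal D$. In particular, $\Theta$ vanishes on $\ker\kappa$.

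An injective $*$-homomorphism between $C^*$-algebras is isometric, so $\|\kappa d\|=\operatorname{dist}(d,\ker\kappa)$. Hence
$$\|\Theta d\|\le\lambda\operatorname{dist}(d,\ker\kappa)=\lambda\|\kappa d\|\qquad(d\in\mathcal D).$$
Apply this to $d=\rho t$, where $t\in F^*\otimes\mathcal A$ corresponds to $(u_j)$, and use (2.1). ∎

*Remark.* The last step is the familiar reason why the exactness constant of a $C^*$-algebra is either $1$ or infinite; see [Pi, Chapter 17]. Here it is applied to maps defined on $C^*$-algebras, so the $Z_j$ need no algebraic structure.

*Proof of Theorem 2.1.* The implications (c)⇒(b) and (d)⇒(a) are trivial.

(b)⇒(c). Given $u_j:F\to Z_j$, embed $u_j(F)$ in a separable $C^*$-algebra $A_j$. Extend the inclusion $u_j(F)\to Z_j$ to $Q_j:A_j\to Z_j$ with $\|Q_j\|_{cb}\le\lambda$. Then $Q_ju_j=u_j$, and Lemma 2.3 applies.

(b)⇒(d). Let $X\subset Y$ be separable, and let $T=(T_j):X\to Z$ satisfy $\|T\|_{cb}=1$. Represent $Z_j\subset\mathcal L(H_j)$ and extend $T_j$ to a complete contraction $V_j:Y\to\mathcal L(H_j)$. The $C^*$-algebra $A_j$ generated by $V_j(Y)$ is separable and contains $\overline{T_j(X)}$. Extend the inclusion $\overline{T_j(X)}\to Z_j$ to a map $Q_j:A_j\to Z_j$ with $\|Q_j\|_{cb}\le\lambda$. Then
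$$T_j'=Q_jV_j$$
extends $T_j$, and $\|T_j'\|_{cb}\le\lambda$.

Use the notation $\pi,G_k,s,Y_k$ of Section 1. Lemma 1.3 gives $|(V_js|_{G_k})_j|\le1$, so Lemma 2.3 yields
$$\limsup_j\|T_j's|_{G_k}\|_{cb}\le\lambda\qquad\text{for every }k.$$
We may therefore choose $k(j)\to\infty$ and numbers $0<\theta_j\le1$ with $\theta_j\to1$ such that
$$\|\theta_jT_j's|_{G_{k(j)}}\|_{cb}\le\lambda.$$
Extend this map to $S_j:Y/X\to Z_j$ with $\|S_j\|_{cb}\le\lambda^2$, and put
$$\tilde T_j=T_j'-S_j\pi.$$
Then $\tilde T_j$ extends $T_j$, and $\|\tilde T_j\|_{cb}\le\lambda+\lambda^2$. For $y\in Y_k$ and all large $j$,
$$\tilde T_jy=T_j(y-s\pi y)+(1-\theta_j)T_j's\pi y,$$
which tends to zero. By density, $(\tilde T_j)$ maps $Y$ into $Z$. This proves (d).

If the $Z_j$ are $\lambda$-injective, take $A_j=\mathcal L(H_j)$ and let $Q_j$ be a projection onto $Z_j$ with $\|Q_j\|_{cb}\le\lambda$. The same argument then uses only the separability of $Y/X$. This proves the last assertion of the theorem.

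(a)⇒(b). This is a version of [OR, Theorem 4.1], and we include the short proof.

First, $Z$ has the $\mu$-CSEP for some $\mu$. Otherwise there are separable pairs $X_m\subset W_m$ and complete contractions $T_m:X_m\to Z$ having no extension to $W_m$ of completely bounded norm at most $4^m$. The map $(x_m)\mapsto\sum_m2^{-m}T_mx_m$ on $(X_m)_{c_0}$ would then have no completely bounded extension to $(W_m)_{c_0}$.

Now let $u=(u_j):F\to(Z_j)_{\ell^\infty}$, with $F$ finite-dimensional. Set $X=(u_j(F))_{c_0}$ and $Y=X+u(F)$. These spaces are separable, and $\|\pi u\|_{cb}=|(u_j)|$. Extend the inclusion $X\to Z$ to $P:Y\to Z$ with $\|P\|_{cb}\le\mu$. The map $y\mapsto y-Py$ vanishes on $X$, so
$$\|u-Pu\|_{cb}\le(1+\mu)\,|(u_j)|.$$
The coordinates of $Pu$ tend to zero pointwise, and hence in completely bounded norm, since $\dim F<\infty$. Thus (b) holds with $C=1+\mu$. ∎

## §3. Examples attaining the constant $\lambda^2+\lambda$

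**Theorem 3.1.** *Let $\lambda\ge1$. There are a uniformly exact sequence $(Z_j)$ of finite-dimensional $\lambda$-injective operator spaces and a separable operator space $Y\supset Z=(Z_j)_{c_0}$ such that every bounded projection of $Y$ onto $Z$ has norm at least $\lambda^2+\lambda$.*

By Corollary 2.2, this space $Z$ has the $\mu$-CSEP exactly when $\mu\ge\lambda^2+\lambda$. We deduce the theorem from a quantitative statement.

**Proposition 3.2.** *Let $q$ be a prime and $1\le p\le q$ an integer, and suppose that $\gamma=\sqrt{q/p}\le\lambda$. There are finite-dimensional operator spaces $Z_j$ and a separable operator space $Y\supset(Z_j)_{c_0}$ with the following properties.*

(a) *Each $Z_j$ is $\lambda$-injective.*

(b) *Each $Z_j$ is $\gamma$-completely isomorphic to a subspace of an $\ell^\infty$-sum of row spaces.*

(c) *The norm $\mu$ of any bounded projection of $Y$ onto $(Z_j)_{c_0}$ satisfies*
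$$\Big(1+\frac1\gamma\Big)\Big(1-\frac{\mu\lambda}{q}\Big)\le\frac{\mu}{\lambda\gamma}+\frac{\mu}{\lambda\sqrt q}.\tag{3.1}$$

*Proof that Proposition 3.2 implies Theorem 3.1.* For each prime $q$ take $p=\lceil q/\lambda^2\rceil$. Then $\gamma\le\lambda$, and $\gamma\to\lambda$ as $q\to\infty$. Let $Z\subset Y$ be the $c_0$-sums, over all primes, of the pairs given by the proposition. A projection of $Y$ onto $Z$ of norm $\mu$ compresses to a projection of norm at most $\mu$ for each pair, so (3.1) holds for every $q$. Letting $q\to\infty$ gives $1+1/\lambda\le\mu/\lambda^2$, that is, $\mu\ge\lambda^2+\lambda$.

It remains to check uniform exactness. Let $F$ be a $k$-dimensional subspace of an $\ell^\infty$-sum of row spaces, and let $0<\varepsilon<1$. Each coordinate image of $F$ embeds completely isometrically in $\mathbf R_k\subset M_k$. So we may view the coordinate maps as points in the unit ball of $CB(F,M_k)$, a space of dimension $k^3$. Choose an $\varepsilon$-net among them, with at most $(3/\varepsilon)^{2k^3}$ elements. Keeping only these coordinates gives a $(1-\varepsilon)^{-1}$-complete embedding of $F$ in a matrix algebra whose size depends only on $k$ and $\varepsilon$. By (b), the family of all our summands is uniformly exact. ∎

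The proof of the proposition needs a combinatorial lemma. Consider a set with two partitions, whose classes are called *rows* and *columns*. A subset is a *matching* if it meets each row and each column at most once.

**Lemma 3.3.** *Let $q$ be a prime. There is a disjoint union $E=\bigcup_{j=1}^\infty E_j$ of nonempty finite sets, each partitioned into rows of size $q$ and into columns of size $q$, together with*

- *a map $\beta:E\to\mathbb F_q$,*
- *a partition of $E$ into finitely many color classes,*
- *for each $e\in E$, a partition $\{e\}\cup R(e)\cup C(e)$ of the color class of $e$,*

*such that the following hold.*

(i) *$\beta$ is constant on each row and one-to-one on each column.*

(ii) *Each color class is a matching.*

(iii) *For every row $w$, the sets $R(e)$, $e\in w$, are disjoint and their union is a matching.*

(iv) *For every column $v$, the sets $C(e)$, $e\in v$, are disjoint and their union is a matching. No point of this union lies in a row that meets $v$.*

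*Proof.* Let $E$ consist of all triples $(\alpha,\beta,x)$, where $\alpha,\beta\in\mathbb F_q$ and $x=(x_n)_{n\ge0}$ is a periodic sequence in $\mathbb F_q$. For $t\in\mathbb F_q$ define
$$U_t(\alpha,\beta,x)=(\alpha+t,\beta,x+tN_0x),\qquad
V_t(\alpha,\beta,x)=(\alpha,\beta+t,x+tN_1x),$$
where
$$(N_ix)_n=\begin{cases}x_{n+1}&\text{if }n\equiv i\pmod2,\\0&\text{otherwise.}\end{cases}$$
Since $N_i^2=0$, these are two free actions of the additive group $\mathbb F_q$. The rows are the $U$-orbits and the columns are the $V$-orbits.

For each $m$, both actions preserve the finite set of triples in which $x$ has period $2m$. So the group they generate has finite orbits. As $E$ is countably infinite, we may list these orbits as $E_1,E_2,\dots$.

The color of $(\alpha,\beta,x)$ is $(\alpha,\beta,x_0)$. On a row, $\beta$ is constant and $\alpha$ is one-to-one. On a column, $\alpha$ is constant and $\beta$ is one-to-one. This gives (i) and (ii).

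For distinct points $e=(\alpha,\beta,x)$ and $e'=(\alpha,\beta,x')$ with the same first two coordinates, put
$$r(e,e')=\min\{n:x_n\ne x_n'\}.$$
They have the same color exactly when $r(e,e')\ge1$. Define
$$R(e)=\{e':r(e,e')\text{ is odd}\},\qquad
C(e)=\{e':r(e,e')\text{ is even and positive}\}.$$
Applying $I+tN_i$ to $x-x'$, we find that for $t\ne0$,
$$\begin{aligned}
e'\in R(e)&\ \Longrightarrow\ r(U_te,U_te')=r(e,e')-1,\\
e'\in C(e)&\ \Longrightarrow\ r(V_te,V_te')=r(e,e')-1.
\end{aligned}\tag{3.2}$$
Indeed, with $r=r(e,e')$, in each case the difference at place $r-1$ becomes $t(x_r-x_r')\ne0$, while the earlier differences remain zero.

To prove (iii), let $e_1,e_2\in w$ and $e_i'\in R(e_i)$, and suppose that $e_1',e_2'$ share a row or a column. We must show that $e_1=e_2$ and $e_1'=e_2'$. All four points have the same $\beta$. So if $e_1',e_2'$ share a column, they are equal. In either case $e_2'=U_te_1'$ for some $t$. Comparing $\alpha$-coordinates gives $e_2=U_te_1$. If $t\ne0$, then $r(e_2,e_2')$ is even by (3.2), a contradiction. Hence $t=0$.

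The first assertion of (iv) follows in the same way, using $V$ and the second line of (3.2). Finally, let $e\in v$ and $e'\in C(e)$, and suppose that the row of $e'$ meets $v$ at $e''$. Then $e'$ and $e''$ lie in one row and have the same $\alpha$, so $e'=e''\in v$. Now $e'$ and $e$ lie in one column and have the same $\beta$, so $e'=e$. This is impossible. ∎

*Proof of Proposition 3.2.* We use the objects of Lemma 3.3.

**Step 1. The matrices.** Let $\omega=\exp(2\pi\sqrt{-1}/q)$. The unit vectors
$$\eta_b=p^{-1/2}(1,\omega^b,\dots,\omega^{(p-1)b})\in\mathbb C^p\qquad(b\in\mathbb F_q)$$
satisfy $\sum_b\eta_b\eta_b^*=\gamma^2I$. Set
$$H_j=\ell^2(\text{columns of }E_j)\otimes\mathbb C^p,\qquad
K_j=\ell^2(\text{rows of }E_j),\qquad
\mathcal M_j=\mathcal L(H_j,K_j).$$
If $e\in E_j$ lies in the row $w$ and the column $v$, define
$$\xi_e=\delta_v\otimes\eta_{\beta(e)},\qquad
m_e=\delta_w\xi_e^*\in\mathcal M_j,\qquad
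f_e(x)=\langle x\xi_e,\delta_w\rangle\quad(x\in\mathcal M_j).$$
By (i), a row meets a column at most once. Hence the vectors $\xi_e$, $e\in w$, are orthonormal, and $f_e(m_{e'})=\delta_{ee'}$. Thus
$$Qx=\sum_{e\in E_j}f_e(x)m_e$$
is a projection of $\mathcal M_j$ onto $A_j=\operatorname{span}\{m_e:e\in E_j\}$.

Consider the orthogonal projections $g_w=\delta_w\delta_w^*$ and $h_w=\sum_{e\in w}\xi_e\xi_e^*$. We have
$$\sum_wg_w=I,\qquad\sum_wh_w=\gamma^2I,\qquad Qx=\sum_wg_wxh_w.$$
Writing the next sum as the product of a row, a diagonal matrix and a column gives, at every matrix level,
$$\Big\|\sum_wg_wx_wh_w\Big\|\le\gamma\max_w\|x_w\|.\tag{3.3}$$
So $\|Q\|_{cb}\le\gamma$. Also $z\mapsto(g_wz)_w$ is a $\gamma$-complete isomorphism of $A_j$ onto an $\ell^\infty$-sum of copies of $\mathbf R_q$.

Define a seminorm on $\mathcal M_j$, which is a norm on $A_j$, by
$$\nu(x)=\max\Big\{\max_w\frac1{\sqrt q}\sum_{e\in w}|f_e(x)|,\ \ \max_v\frac\gamma q\sum_{e\in v}|f_e(x)|\Big\},$$
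where $w$ and $v$ run over the rows and columns of $E_j$. We claim that
$$\nu(Qx)=\nu(x)\le\|x\|.\tag{3.4}$$
The equality is clear. For a row, $\sum_{e\in w}|f_e(x)|^2\le\|x^*\delta_w\|^2\le\|x\|^2$, and Cauchy–Schwarz applies. For a column $v$, let $h$ be the rank $p$ orthogonal projection onto $\delta_v\otimes\mathbb C^p$. The rows $w(e)$ of the points $e\in v$ are distinct, so
$$\sum_{e\in v}|f_e(x)|\le\sum_{e\in v}\|hx^*\delta_{w(e)}\|\le\sqrt q\,\|hx^*\|_{HS}\le\sqrt{qp}\,\|x\|=\frac q\gamma\|x\|.$$
This proves (3.4).

**Step 2. The spaces.** Let $L_j$ be the space of $q$-tuples $z=(z_1,\dots,z_q)$ in $A_j$, with the MIN structure of the norm
$$N(z)=\frac\lambda q\sum_{i=1}^q\nu(z_i).$$
Put
$$W_j=\ell_q^\infty(\mathcal M_j)\oplus L_j,\qquad
Z_j=\{(z,z):z\in A_j^q\}\subset W_j.$$
The first coordinate map $Z_j\to\ell^\infty_q(\mathcal M_j)$ is completely contractive. It has the left inverse $x\mapsto(Qx,Qx)$, where $Q$ acts on each component. By (3.3) and (3.4), this left inverse has completely bounded norm at most $\max\{\gamma,\lambda\}=\lambda$. Since $\ell_q^\infty(\mathcal M_j)$ is $1$-injective, (a) follows. Property (b) follows from Step 1, because $L_j$ embeds completely isometrically in $\ell^\infty=\ell^\infty(\mathbf R_1)$.

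For a matching $S\subset E$ and $1\le i\le q$, define $[S]_i\in(W_j)_{\ell^\infty}$ as follows. Its $j$th coordinate is $(x,0)$, where
$$x_i=\sum_{e\in S\cap E_j}m_e,\qquad x_{i'}=0\quad(i'\ne i).$$
As $e$ runs over a matching, the $m_e$ have mutually orthogonal ranges and mutually orthogonal initial spaces. So any sum of them with coefficients $\pm1$ has norm at most one. In particular $\|[S]_i\|\le1$. We abbreviate $[\{e\}]_i$ to $[e]_i$.

Let $Y$ be the closed linear span of $(W_j)_{c_0}$ and the countably many vectors $[R(e)]_i$ and $[C(e)]_i$. It is separable and contains $Z=(Z_j)_{c_0}$.

For every row $w$, every column $v$ and all signs $\varepsilon_{i,e}=\pm1$, we have
$$\Big\|\sum_{i=1}^q\sum_{e\in w}\varepsilon_{i,e}[R(e)]_i\Big\|\le1,\tag{3.5}$$
$$\Big\|\sum_{i=1}^q\sum_{e\in v}\varepsilon_{i,e}\big(\gamma^{-1}[e]_i-[C(e)]_i\big)\Big\|\le1.\tag{3.6}$$
It suffices to check these for each $i$ separately. Then (3.5) follows from (iii). For (3.6), the operator $x=\sum_{e\in v}\varepsilon_{i,e}m_e$ satisfies
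$$x^*x=\sum_{e\in v}\xi_e\xi_e^*\le\gamma^2I.$$
So the terms $\gamma^{-1}[e]_i$ contribute a contraction. By (iv), the terms $[C(e)]_i$ also contribute a contraction, and they involve neither the column $v$ nor any row meeting it. The two contractions therefore have orthogonal ranges and orthogonal initial spaces, which gives (3.6).

**Step 3. The lower bound.** Let $P$ be a projection of $Y$ onto $Z$ with norm $\mu$, and fix $j$. For $y\in Y$ write $(Py)_j=(z,z)$, and define
$$\varphi_{i,e}(y)=f_e(z_i)\qquad(1\le i\le q,\ e\in E_j).$$
Then $|\varphi_{i,e}(y)|\le\|(Py)_j\|\le\mu\|y\|$.

Write $\operatorname{Av}_S$ for the average over $1\le i\le q$ and $e\in S$. Since $N(z)\le\mu\|y\|$, every row $w$ and every column $v$ of $E_j$ satisfy
$$\operatorname{Av}_w|\varphi_{i,e}(y)|\le\frac{\mu\|y\|}{\lambda\sqrt q},\qquad
\operatorname{Av}_v|\varphi_{i,e}(y)|\le\frac{\mu\|y\|}{\lambda\gamma}.\tag{3.7}$$
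Consider the three numbers
$$a_j=\operatorname{Av}_{E_j}\varphi_{i,e}([e]_i),\qquad
b_j=\operatorname{Av}_{E_j}\varphi_{i,e}([R(e)]_i),\qquad
c_j=\operatorname{Av}_{E_j}\varphi_{i,e}([C(e)]_i).$$

For any finite family $(y_{i,e})$ in $Y$ and independent random signs,
$$\varphi_{i,e}(y_{i,e})=\mathbb E\Big[\varepsilon_{i,e}\,\varphi_{i,e}\Big(\sum_{i',e'}\varepsilon_{i',e'}y_{i',e'}\Big)\Big].$$
Apply this to the families in (3.5) and (3.6), and use (3.7). Averaging over the rows and the columns of $E_j$, respectively, we obtain
$$|b_j|\le\frac\mu{\lambda\sqrt q},\qquad
\Big|\frac{a_j}\gamma-c_j\Big|\le\frac\mu{\lambda\gamma}.\tag{3.8}$$

Next, let $e\in E_j$, and let $z\in A_j^q$ have $m_e$ in place $i$ and zero elsewhere. The vector $(z,z)\in Z_j$ is fixed by $P$, so $\varphi_{i,e}$ takes the value $1$ on it. It differs from $[e]_i$ by $(0,z)$, whose norm is $N(z)\le\lambda/q$ by (3.4). Hence
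$$|a_j-1|\le\frac{\mu\lambda}q.\tag{3.9}$$

Finally, $[e]_i+[R(e)]_i+[C(e)]_i=[S]_i$, where $S$ is the color class of $e$. There are only finitely many such vectors $[S]_i$, and $P$ maps each of them into the $c_0$-sum $Z$. Therefore
$$a_j+b_j+c_j\longrightarrow0\qquad(j\to\infty).\tag{3.10}$$
Now
$$\Big(1+\frac1\gamma\Big)a_j=\Big(\frac{a_j}\gamma-c_j\Big)-b_j+(a_j+b_j+c_j).$$
Letting $j\to\infty$ and using (3.8)–(3.10) gives (3.1). ∎

*Remark.* Zhao, Dong and Tao [ZDT] recently constructed a separable $C^*$-algebra in which the compact operators are not complemented even as a Banach subspace. Their proof also compares one finite orbit of a group with all the others, using property (T) of $SL_3(\mathbb Z)$. Here the explicit parity rule (3.2) gives the exact norm bounds (3.5) and (3.6), which a sharp constant requires. The frame $(\eta_b)$ then supplies the factor $\gamma$ in the lower bound $\lambda(1+\gamma)$. The averaged norm $N$ supplies the factor $\lambda$, while the injectivity constant stays at most $\max\{\gamma,\lambda\}$.

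## §4. Remaining problems

The bound $\lambda^2+\lambda$ is sharp as a function of $\lambda$. We have not determined whether it improves when the uniform exactness constant is required to be smaller than $\lambda$.

**Problem 4.1.** *Let $1<C\le\lambda$. What is the best CSEP constant valid for all $c_0$-sums of $C$-uniformly exact sequences of $\lambda$-injective operator spaces?*

Corollary 2.2 gives the upper bound $\lambda^2+\lambda$. Taking $p=\lceil q/\gamma_0^2\rceil$ in the proof of Theorem 3.1, with $1\le\gamma_0<C$, gives a $C$-uniformly exact example with constant at least $\lambda(1+\gamma_0)$. So the answer is at least $C\lambda+\lambda$, and the two bounds agree when $C=\lambda$.

Our results do not settle Rosenthal's proposed operator space analogue of Zippin's theorem [Z].

**Problem 4.2** ([Ro]). *Does every separable operator space with the CSEP embed completely isomorphically in $c_0(\mathbf R\oplus\mathbf C)$, where $\mathbf R$ and $\mathbf C$ are row and column space?*
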